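\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Markov Semigroups with Identical Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J27, 60J35, 60J50, 47D07}
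\keywords{Markov transition functions, $0+$-equivalence, Kendall's conjecture,
boundary conditions on graphs, entrance laws.}

\begin{document}

\begin{abstract}
Kendall conjectured that a Markov transition function on a countable state
space is determined by the germs of its entries at $t=0$. We disprove this
by varying the boundary conditions at the ends of a family of trees. The
resulting transition functions are honest and irreducible, solve both
Kolmogorov equations, and have the same germs, but they include transient,
null recurrent, and positive recurrent ones. We also show that two transition
functions whose germs agree on a finite set of states can always be changed
outside this set so that all their germs agree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Markov chain in continuous time on a countable set is described by its
transition function, a semigroup of substochastic matrices
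$P(t)=(p_{ij}(t))$. Equivalently, it is a strongly continuous semigroup of
positive contractions on $\ell^1$. If the state space is finite, the semigroup
is the exponential of the matrix $Q=P'(0)$.

On an infinite state space $Q$ need not determine $P$. The chain may reach
infinity in finite time, and its further motion then depends on boundary
conditions which are not recorded in $Q$. The study of these conditions goes
back to Feller \cite{Feller} and Reuter \cite{Reuter:57}; see also the
monographs \cite{Anderson}, \cite{Chung}, and \cite{Williams} for chains with
instantaneous states. It is natural to ask whether more local information
restores uniqueness. The most one can know about a function locally at zero is
its germ. Two transition functions are called $0+$-equivalent if their $(i,j)$
entries coincide on some interval $[0,\tau_{ij}]$, $\tau_{ij}>0$, for all $i$
and $j$. Kendall conjectured that $0+$-equivalent transition functions are
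equal.

In several cases the conjecture is easily seen to hold. If
$\inf\tau_{ij}>0$, it follows from the semigroup property. It holds whenever
$Q$ determines $P$, since equivalent functions have the same derivative at
zero. It also holds if both chains are reversible, because their entries are
then analytic for $t>0$ \cite{Kendall:59}. The general case is the subject of
Reuter's article \cite{Reuter:87}. (We did not have its text at hand and use
none of its results.) To the best of our knowledge the conjecture has remained
open. It is different from Kendall's Markov group conjecture, for which see
\cite{Glueck} and the recent proof in \cite{Group}.

In this article we show that the conjecture is false. It fails for honest
irreducible chains with stable states which satisfy both Kolmogorov equations,
and it fails even if $\tau_{ij}$ is bounded away from zero in each row and in
each column. Moreover, we determine which pairs of finite submatrices occur in
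$0+$-equivalent transition functions. The obvious necessary condition, that the
two submatrices have the same germ, turns out to be sufficient.

Our approach is modelled on the treatment of semigroups on metric graphs by
Kostrykin, Potthoff, and Schrader \cite{KPS}. There the operator on the edges
is fixed, and the boundary conditions are encoded in a scattering matrix $\fS$.
The Green's function is a free term plus a sum over walks,
$(\Id-\fS T)^{-1}\fS$, placed between two boundary solutions, where $T$
describes propagation along the edges. The Markov property of the semigroup is
read off from entrywise inequalities for $\fS$
\cite[Sections 3, 5, and 6]{KPS}. We use the same scheme, with birth chains as
edges and with a kernel $\fS$ acting on the ends of infinite trees. The
problem then becomes one of finding a perturbation of $\fS$ which changes every
entry of the resolvent by an exponentially small amount.

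Two further ingredients come from earlier work. Birth chains which run from
$-\infty$ to $+\infty$ in finite time, the so-called flashes, are classical
(see \cite{Kendall:56}). The exhaustion of a lower semicontinuous function by
passage time densities of birth chains is the device behind Kingman's
characterization of Markov transition probabilities \cite{Kingman:V},
\cite{Kingman:book}. The new step is to repeat such an exhaustion at every
vertex of a tree, so that the germ of the flux through each edge is prescribed
in advance while the flux at the root remains free.

Section \ref{sec:main} contains the definitions and the statements of the
results. In Section \ref{sec:res} we construct resolvents from boundary
conditions on trees. Entrance laws with prescribed germs are obtained in
Section \ref{sec:germs}. They are used in Section \ref{sec:honest} to build the
counterexample and in Section \ref{sec:corners} to treat finite submatrices.

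We do not attempt to describe all matrices $Q$ for which the conjecture is true.

\section{Transition Functions and Their Germs. Main Results}\label{sec:main}

Let $I$ be a countable set. A \emph{transition function} on $I$ is a family
$P(t)=(p_{ij}(t))_{i,j\in I}$, $t\geq0$, of nonnegative matrices such that
\begin{equation*}
P(t)\one\leq\one,\qquad P(s+t)=P(s)P(t),\qquad
\lim_{t\downarrow0}p_{ij}(t)=p_{ij}(0)=\delta_{ij}.
\end{equation*}
Here $\one$ is the constant function $1$. The entries are continuous. We call
$P$ \emph{honest} if $P(t)\one=\one$, and \emph{irreducible} if no entry
vanishes identically. The matrix $Q=P'(0)$ is \emph{stable} if its diagonal is
finite, and \emph{conservative} if in addition $Q\one=0$. The \emph{Kolmogorov
equations} are $P'=QP$ and $P'=PQ$. An irreducible $P$ is transient if
$\int_0^\infty p_{ij}(t)dt<\infty$, positive recurrent if
$\lim_{t\to\infty}p_{ij}(t)>0$, and null recurrent otherwise. These conditions
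do not depend on $i$ and $j$. The Laplace transform of a function $u$ is denoted
by $\widehat u$.

\begin{definition}
Transition functions $P$ and $\widetilde P$ on $I$ are
\emph{$0+$-equivalent} if for all $i,j\in I$ there is a $\tau_{ij}>0$ such that
$p_{ij}(t)=\widetilde p_{ij}(t)$ for $0\leq t\leq\tau_{ij}$.
\end{definition}

Our first result disproves Kendall's conjecture.

\begin{theorem}\label{thm:main}
There are a countable set $I$, a matrix $Q$, numbers $\tau_i>0$, $i\in I$, and
pairwise distinct transition functions $P^\theta$ on $I$, indexed by
$\theta\in[-1,1]^{\Z}$, with the following properties.
\begin{itemize}
\item[(i)] The entry $p^\theta_{ij}(t)$ does not depend on $\theta$ for
$0\leq t\leq\tau_i+\tau_j$.
\item[(ii)] The matrix $Q$ is stable and conservative, and it has exactly one
nonzero off-diagonal entry in each row and in each column. Every $P^\theta$ is
honest and irreducible and satisfies both Kolmogorov equations with this $Q$.
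\item[(iii)] $P^\theta$ is transient, null recurrent, or positive recurrent if
and only if the same is true of the random walk on $\Z$ which steps from $n$ to
$n\pm1$ with probability $\frac12\pm\frac18\theta_n$.
\end{itemize}
\end{theorem}

The choices $\theta_n=1$, $\theta_n=0$, and $\theta_n=-\operatorname{sign}n$
show that all three types occur in a single equivalence class. The proof is
given in Section \ref{sec:honest}. The form of the intervals in (i) leads to a
sharp criterion.

\begin{corollary}\label{cor:sharp}
Let $J$ be countably infinite and let $t_i>0$, $i\in J$. The values
$p_{ij}(t)$, $0\leq t\leq t_i+t_j$, determine every honest transition function
on $J$ if and only if $\inf_i t_i>0$. The same holds with $t_i$ or with $t_j$ in
place of $t_i+t_j$.
\end{corollary}

\begin{proof}
Sufficiency follows from the semigroup property. If $\inf t_i=0$, choose an
injection $\iota:I\to J$ with $t_{\iota(i)}\leq\tau_i$. Transport the functions
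$P^\theta$ to $\iota(I)$ and make the remaining states absorbing.
\end{proof}

\subsection{Finite Corners}

Let $F$ be a finite set. A \emph{corner} on $F$ is a matrix function
$p(t)=(p_{xy}(t))_{x,y\in F}$ which is the restriction of a transition function
on some countable set $I\supset F$. We call this transition function an
\emph{extension} of $p$.

For $\beta>0$ let $\cK_\beta$ be the set of lower semicontinuous functions
$h:(0,\infty)\to(0,\infty]$ such that
\begin{equation}\label{K:def}
\langle h\rangle:=\int_0^\infty\min\{1,t\}h(t)dt<\infty,\qquad
\inf_{t\geq\delta}\e^{\beta t}h(t)>0\quad\text{for all }\delta>0.
\end{equation}
These sets increase with $\beta$. Corners have been characterized by Kingman
(see \cite{Kingman:V} and \cite[Chapters 5 and 6]{Kingman:book}).

\begin{theorem}[Kingman]\label{thm:Kingman}
A bounded continuous matrix function $p$ is a corner on $F$ if and only if
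$\widehat p(\lambda)=B(\lambda)^{-1}$ for all $\lambda>0$, where
\begin{equation}\label{B:def}
\begin{split}
B_{xx}(\lambda)&=\lambda+d_x+\int_0^\infty(1-\e^{-\lambda t})h_{xx}(t)dt,\\
B_{xy}(\lambda)&=-c_{xy}-\int_0^\infty\e^{-\lambda t}h_{xy}(t)dt,\qquad x\neq y,
\end{split}
\end{equation}
with $d_x,c_{xy}\in[0,\infty)$ and $B(0)\one\geq0$, and where for some
$\beta>0$ each $h_{xy}$ either vanishes identically or belongs to $\cK_\beta$.
\end{theorem}

In this situation we say that $p$ is of \emph{type} $\beta$. Our second result
shows that the phenomenon of Theorem \ref{thm:main} is not tied to special
examples.

\begin{theorem}\label{thm:corners}
Let $\cP$ be any set of corners on $F$ of a common type $\beta$, any two of which
agree in a neighbourhood of $t=0$. Then the elements of $\cP$ have extensions to
a common countable set which are mutually $0+$-equivalent. The extension of $p$
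is honest if and only if $B(0)\one=0$. This is the case if all states of $F$ are
recurrent for $p$.
\end{theorem}

The proof is given in Section \ref{sec:corners}. Since two corners always have a
common type, we obtain the following characterization.

\begin{corollary}\label{cor:corners}
Two corners on $F$ have $0+$-equivalent extensions if and only if they agree in
a neighbourhood of $t=0$.
\end{corollary}

Theorem \ref{thm:Kingman} is not used in the proof of Theorem \ref{thm:main}.

\section{Resolvents and Boundary Conditions on Trees}\label{sec:res}

We construct transition functions from their resolvents. By the Hille--Yosida
theorem (see \cite[Section 1.3]{Anderson}), nonnegative matrices $R_\lambda$,
$\lambda>0$, form the Laplace transform of a transition function if and only if
\begin{equation}\label{HY}
R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu,\qquad
\lambda R_\lambda\one\leq\one,\qquad
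\lim_{\lambda\to\infty}\lambda R_\lambda(i,i)=1.
\end{equation}
The transition function is honest if and only if $\lambda R_\lambda\one=\one$.
Germs are detected by the following classical fact.

\begin{lemma}\label{lem:Laplace}
Let $\e^{-t}u(t)$ be integrable on $(0,\infty)$ and let $\tau>0$. Then $u=0$
almost everywhere on $(0,\tau)$ if and only if
$\widehat u(\lambda)=O(\e^{-\tau\lambda})$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
The integral over $(\tau,\infty)$ is always $O(\e^{-\tau\lambda})$. Hence the
estimate is necessary, and it implies that the entire function
$z\mapsto\int_0^\tau\e^{z(\tau-t)}u(t)dt$ is bounded on the positive real axis.
This function has exponential type and is bounded for $\operatorname{Re}z\leq0$.
By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants it is
bounded, hence constant. It tends to zero as $z\to-\infty$, so it vanishes.
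\end{proof}

\subsection{Flashes and Trees}

Fix $\beta>0$. Let $\cA$ be the countable set of pairs $a=(\ell,N)$, where
$\ell>0$ is rational and $N\geq\max\{2,2\beta\ell\}$ is an integer. Its elements
are called \emph{letters}. The \emph{flash} of type $a$ is the birth chain on
$\Z$ which jumps from $n$ to $n+1$ at the rate
\begin{equation*}
q_{a,n}=\frac N\ell\left(\frac{N+1}{N-1}\right)^{|n|}.
\end{equation*}
We have $\sum_n1/q_{a,n}=\ell$ and call $\ell(a):=\ell$ the \emph{length} of $a$.
Let $\gamma_a$ be the law of the passage time from $-\infty$ to $+\infty$, a sum
of independent exponential variables with the rates $q_{a,n}$. Its mean is
$\ell(a)$ and its Laplace transform is
\begin{equation*}
L_\lambda(a)=\prod_{n\in\Z}\frac{q_{a,n}}{q_{a,n}+\lambda}.
\end{equation*}
Since $q_{a,n}\geq N/\ell\geq2\beta$, the number
$m_a:=\int\e^{\beta t}\gamma_a(dt)$ is finite. For fixed $\ell$ and
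$\lambda\geq-\beta$ we have $L_\lambda(a)\to\e^{-\lambda\ell}$ as $N\to\infty$.
By the continuity theorem for Laplace transforms,
\begin{equation}\label{weak}
\e^{\beta t}\gamma_{(\ell,N)}(dt)\longrightarrow\e^{\beta\ell}\delta_\ell
\qquad\text{weakly as }N\to\infty.
\end{equation}

For a finite or infinite word $w=a_1a_2\ldots$ put $\ell(w)=\sum_n\ell(a_n)$ and
$L_\lambda(w)=\prod_nL_\lambda(a_n)$. Let $\Omega\subset\cA^{\N}$ be the Borel
set of infinite words with $\ell(\omega)<\infty$. On this set
$L_\lambda(\omega)>0$. For a finite word $w$ let $\Omega_w$ consist of those
$\omega\in\Omega$ which begin with $w$, and let $\omega\setminus w$ denote
$\omega$ with this prefix removed.

The finite words are the vertices of a tree whose root is the empty word
$\emptyset$. We regard $\Omega$ as its set of ends. A nonempty word $w$ also
labels the edge which joins $w$ to its parent. On this edge we place a flash
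whose type is the last letter of $w$. The \emph{states} of the tree are the
states of these flashes; vertices and ends are not states. We write $q_i$ for the
rate of a state $i$, and $i^+$ and $i^-$ for its successor and predecessor in its
flash. In the \emph{incoming tree} all flashes point towards the root, and in the
\emph{outgoing tree} they point away from it.

Let $\nu$ be a probability measure on $\Omega$ with $\nu(\Omega_w)>0$ for all
$w$. A \emph{cell} consists of an incoming and an outgoing tree joined at their
roots. The ends of the incoming tree are its \emph{entrance points} and the ends
of the outgoing tree are its \emph{exit points}. Informally, a particle runs down
to the root and then up to an exit point chosen according to $\nu$.

For states or ends $u,v$ write $u\preceq v$ if $v=u$ or $v$ lies downstream of
$u$. In this case the states $k$ with $u\preceq k\preceq v$ form a totally
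ordered set on which $\sum1/q_k<\infty$, and we put
\begin{equation*}
L_\lambda[u,v]=\prod_{u\preceq k\preceq v}\frac{q_k}{q_k+\lambda},
\qquad\lambda\geq0.
\end{equation*}
Otherwise we put $L_\lambda[u,v]=0$. Let $\varpi(u)=\nu(\Omega_w)$ if $u$ is a
state on the edge $w$ of the outgoing tree, and $\varpi(u)=1$ for the states and
ends of the incoming tree. For states $i,j$, entrance points $y$, and exit points
$x$ define the kernels
\begin{equation}\label{kernels}
\begin{aligned}
G_\lambda(i,j)&=\frac{\varpi(j)}{\varpi(i)}\frac{L_\lambda[i,j]}{q_j},&\qquad
\Phi_\lambda(i,dx)&=\frac{L_\lambda[i,x]}{\varpi(i)}\,\nu(dx),\\
\Psi_\lambda(y,j)&=\varpi(j)\frac{L_\lambda[y,j]}{q_j},&
T_\lambda(y,dx)&=L_\lambda[y,x]\,\nu(dx).
\end{aligned}
\end{equation}
A \emph{half cell} is an incoming tree alone, with the root as its only exit
point. Its kernels are given by \eqref{kernels} with $\varpi=1$ and with the unit
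mass at the root in place of $\nu$. Kernels act on bounded measurable functions,
and $\|\cdot\|$ denotes the supremum norm and the corresponding operator norm.

\begin{lemma}\label{lem:cell}
For a cell or a half cell and for $\lambda>0$, $\mu\geq0$ we have
\begin{gather}
\begin{gathered}
G_\lambda-G_\mu=(\mu-\lambda)G_\lambda G_\mu,\\
\Phi_\lambda-\Phi_\mu=(\mu-\lambda)G_\lambda\Phi_\mu,\qquad
\Psi_\lambda-\Psi_\mu=(\mu-\lambda)\Psi_\lambda G_\mu,
\end{gathered}\label{id:1}\\
T_\lambda-T_\mu=(\mu-\lambda)\Psi_\lambda\Phi_\mu,\label{id:2}\\
\lambda G_\lambda\one+\Phi_\lambda\one=\one,\qquad
\lambda\Psi_\lambda\one+T_\lambda\one=\one.\label{id:3}
\end{gather}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{telescope}
L_\lambda[u,v]-L_\mu[u,v]
=(\mu-\lambda)\sum_k\frac{L_\lambda[u,k]\,L_\mu[k,v]}{q_k}.
\end{equation}
For a finite ordered set of states this is a telescoping sum, because
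\begin{equation*}
\frac q{q+\lambda}-\frac q{q+\mu}
=\frac{\mu-\lambda}q\cdot\frac q{q+\lambda}\cdot\frac q{q+\mu}.
\end{equation*}
In general we exhaust the states between $u$ and $v$ by finite sets and use
dominated convergence, the $k$-th term being at most $1/q_k$. Equations
\eqref{id:1} and \eqref{id:2} follow from \eqref{telescope}, since the factors
$\varpi(k)$ cancel. Taking $\mu=0$ and noting that $\Phi_0\one=\one$ and
$T_0\one=\one$, we obtain \eqref{id:3}.
\end{proof}

\subsection{The Resolvent Formula}

Boundary conditions enter through a kernel $M_\lambda$ from the exit points to
the entrance points. The next lemma is the standard verification for formulas of
this kind.

\begin{lemma}\label{lem:glue}
Let $G_\lambda$, $\Phi_\lambda$, $\Psi_\lambda$, and $M_\lambda$, $\lambda>0$, be
bounded kernels which satisfy \eqref{id:1} and
\begin{equation}\label{id:M}
M_\lambda-M_\mu=(\mu-\lambda)M_\lambda\Psi_\lambda\Phi_\mu M_\mu
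\end{equation}
for $\lambda,\mu>0$. Then
\begin{equation}\label{R:def}
R_\lambda=G_\lambda+\Phi_\lambda M_\lambda\Psi_\lambda
\end{equation}
satisfies $R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu$.
\end{lemma}

\begin{proof}
Multiplying out, we find that $(\mu-\lambda)R_\lambda R_\mu$ equals
\begin{equation*}
G_\lambda-G_\mu+(\Phi_\lambda-\Phi_\mu)M_\mu\Psi_\mu
+\Phi_\lambda M_\lambda(\Psi_\lambda-\Psi_\mu)
+\Phi_\lambda(M_\lambda-M_\mu)\Psi_\mu,
\end{equation*}
which is $R_\lambda-R_\mu$.
\end{proof}

\begin{remark}
A finite graph would not give a counterexample. Suppose that finitely many
flashes are coupled by a substochastic matrix $\fS$, so that \eqref{R:def} holds
with $M_\lambda=(\Id-\fS T_\lambda)^{-1}\fS$ and $T_\lambda$ diagonal. Each entry
of $R_\lambda-G_\lambda$ is then one entry of $M_\lambda$ times a factor of size
$\e^{-o(\lambda)}$ which does not depend on $\fS$. Since $M_\lambda\to\fS$ as
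$\lambda\to\infty$, Lemma \ref{lem:Laplace} shows that the germs determine $\fS$.
\end{remark}

\section{Entrance Laws with Prescribed Germs}\label{sec:germs}

Suppose that at time zero particles are released from the ends of the incoming
tree according to a measure $\nu$. The flux arriving at the vertex $w$ then has
the Laplace transform $\int_{\Omega_w}L_\lambda(\omega\setminus w)\nu(d\omega)$.
In this section we prescribe the germs of all these fluxes and, at the same time,
the entire flux at the root.

Put $\|u\|_\beta=\sup_t\e^{\beta t}|u(t)|$. Let $\cC$ be the set of continuous
functions $u\geq0$ on $\R$ which vanish on $(-\infty,0]$ and satisfy
$\|u\|_\beta<\infty$. Convolution with $\gamma_a$ maps $\cC$ into itself. A
\emph{gauge} is a function $\chi\in\cC$ which is strictly positive on
$(0,\infty)$ and for which $\e^{\beta t}\chi(t)$ is nondecreasing. Every gauge
belongs to $\cK_\beta$ and satisfies
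\begin{equation}\label{gauge}
\gamma_a*\chi\leq m_a\chi.
\end{equation}
We fix numbers $\varepsilon_a>0$ with $\sum_a\varepsilon_am_a\leq1/2$ and put
$\varepsilon_w=\varepsilon_{a_1}\cdots\varepsilon_{a_n}$ for $w=a_1\ldots a_n$,
with $\varepsilon_\emptyset=1$.

\begin{proposition}\label{prop:flux}
Let $\chi$ be a gauge, and let $h\in\cK_\beta$ satisfy $h\geq\chi$ near zero.
Then there are a measure $\nu$ on $\Omega$ and functions $g_w\in\cC$,
$w\neq\emptyset$, such that for all $\lambda\geq0$
\begin{itemize}
\item[(i)] $g_w=\varepsilon_w\chi$ in a neighbourhood of zero, which may depend
on $w$;
\item[(ii)] $\widehat g_w(\lambda)
=\int_{\Omega_w}L_\lambda(\omega\setminus w)\,\nu(d\omega)$, and in particular
$0<\nu(\Omega_w)<\infty$;
\item[(iii)] $\nu(\Omega)=\int_0^\infty h(t)dt$ and
$\int_\Omega(1-L_\lambda(\omega))\,\nu(d\omega)
=\int_0^\infty(1-\e^{-\lambda t})h(t)dt$.
\end{itemize}
\end{proposition}

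If $h$ is integrable, (iii) says that (ii) also holds for $w=\emptyset$ with
$g_\emptyset=h$. The proof rests on two lemmas. The first is a variant of
Kingman's exhaustion argument. What matters for us is that each of the functions
$b_a$ vanishes near zero.

\begin{lemma}\label{lem:exhaust}
Let $h\in\cK_\beta$ and $\eta>0$. There are nonnegative functions
$b_a\in C_c((0,\infty))$, $a\in\cA$, such that
\begin{equation*}
h=\sum_a\gamma_a*b_a\quad\text{a.e.},\qquad
\sum_a\int_0^\infty t\,b_a(t)dt\leq\eta.
\end{equation*}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\cA_0\subset\cA$ be finite. We first find a finite sum
$s=\sum_{a\notin\cA_0}\gamma_a*b_a$, with nonnegative $b_a\in C_c((0,\infty))$,
such that
\begin{equation}\label{step}
s\leq\tfrac34h,\qquad\langle s\rangle\geq\tfrac14\langle h\rangle,\qquad
\sum_a\int t\,b_a(t)dt\leq\eta.
\end{equation}
Since $h$ is lower semicontinuous, there is a $u\in C_c((0,\infty))$ with
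$0\leq u\leq h/2$ and $\langle u\rangle>\langle h\rangle/3$. Let $b$ be a smooth
probability density with compact support in $(0,\delta)$. As $\delta\to0$, the
functions $u*b$ converge uniformly to $u$. Their supports stay in a compact subset
of $(0,\infty)$, on which $h$ is bounded away from zero. Hence we can fix $\delta$
and $b$ so that
\begin{equation*}
u*b\leq\tfrac35h,\qquad\langle u*b\rangle>\tfrac13\langle h\rangle,\qquad
\delta\int u(t)dt<\eta.
\end{equation*}

Consider the convex cone generated by the measures $\e^{\beta t}\gamma_a(dt)$,
$a\notin\cA_0$. By \eqref{weak} its weak closure contains the point masses at all
positive rationals, and therefore all finite positive measures on $[0,\infty)$.
Thus there are finite combinations $\rho_n=\sum_{a\notin\cA_0}c_{n,a}\gamma_a$,
$c_{n,a}\geq0$, with
\begin{equation*}
\e^{\beta t}\rho_n(dt)\longrightarrow\e^{\beta t}u(t)dt\qquad\text{weakly}.
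\end{equation*}
In particular $\sum_ac_{n,a}\to\int u$. Weak convergence is uniform on uniformly
bounded, uniformly Lipschitz families of test functions. Applied to the functions
$t'\mapsto\e^{\beta(t-t')}b(t-t')$, $t\in\R$, this gives
\begin{equation*}
\|\rho_n*b-u*b\|_\beta\longrightarrow0.
\end{equation*}
Let $\delta'=\min\operatorname{supp}b>0$. All functions $\rho_n*b$ vanish on
$(0,\delta')$, and $\e^{\beta t}h(t)$ is bounded away from zero on
$[\delta',\infty)$. It follows that for large $n$ the function $s=\rho_n*b$
satisfies \eqref{step} with $b_a=c_{n,a}b$.

\textbf{2.} The function $s$ is continuous, so $h-s$ is lower semicontinuous.
Since $h-s\geq h/4$, it belongs to $\cK_\beta$, and
$\langle h-s\rangle\leq\frac34\langle h\rangle$. We apply the first step
repeatedly, the $n$-th time to the current remainder, with $2^{-n}\eta$ in place
of $\eta$ and with $\cA_0$ the set of letters already used. The remainders
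decrease to zero almost everywhere, and no letter is used twice. For the unused
letters we put $b_a=0$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\chi$ be a gauge and $c,\eta>0$. If $h\in\cK_\beta$ satisfies $h\geq c\chi$
near zero, then there are functions $h_a\in\cK_\beta\cap\cC$, $a\in\cA$, such that
each $h_a$ equals $c\,\varepsilon_a\chi$ near zero and
\begin{equation*}
h=\sum_a\gamma_a*h_a\quad\text{a.e.},\qquad
\sum_a\int_0^\infty t\,h_a(t)dt\leq\eta.
\end{equation*}
\end{lemma}

\begin{proof}
For $\delta>0$ the function $\chi_\delta(t)=\min\{\chi(t),\delta\e^{-\beta t}\}$
is a gauge which equals $\chi$ near zero. By the hypothesis and \eqref{K:def} we
can choose $\delta$ so small that $c\chi_\delta\leq h$ on $(0,\infty)$ and
$c\int t\chi_\delta(t)dt\leq\eta/2$. By \eqref{gauge} the series
\begin{equation*}
s=c\sum_a\varepsilon_a\,\gamma_a*\chi_\delta
\end{equation*}
converges uniformly, and $s\leq c\chi_\delta/2\leq h/2$. Hence
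$h-s\in\cK_\beta$. Apply Lemma \ref{lem:exhaust} to $h-s$ and $\eta/2$, and put
$h_a=c\,\varepsilon_a\chi_\delta+b_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Choose numbers $\eta_w>0$ whose sum over all finite words is finite. Put
$g_\emptyset=h$. Given $g_w$, apply Lemma \ref{lem:split} to it with
$c=\varepsilon_w$ and $\eta=\eta_w$, and call the resulting functions $g_{wa}$.
This defines all $g_w$ recursively. They satisfy (i) and
\begin{equation}\label{flow}
g_w=\sum_a\gamma_a*g_{wa}\quad\text{a.e.},\qquad
\lim_{n\to\infty}\sum_{w\in\cA^n}\int t\,g_w(t)dt=0.
\end{equation}
For $w\neq\emptyset$ the integral $\int g_w$ is finite and positive, and
$\int g_w=\sum_a\int g_{wa}$. We apply Kolmogorov's extension theorem separately
for each first letter. This gives a measure $\nu$ on $\cA^{\N}$ which assigns the
mass $\int g_w$ to the set of words beginning with $w$.

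Iterating \eqref{flow} and taking first moments, we get
\begin{equation*}
\sum_{v\in\cA^n}\ell(v)\int g_{av}(t)dt\leq\int t\,g_a(t)dt<\infty
\end{equation*}
for all $a\in\cA$ and all $n$. By monotone convergence $\nu$-almost every word has
finite length, so $\nu$ is carried by $\Omega$.

Let $w\neq\emptyset$. Again by \eqref{flow},
\begin{equation*}
\widehat g_w(\lambda)=\sum_{v\in\cA^n}L_\lambda(v)\,\widehat g_{wv}(\lambda),
\qquad
0\leq\nu(\Omega_{wv})-\widehat g_{wv}(\lambda)\leq\lambda\int t\,g_{wv}(t)dt.
\end{equation*}
The second relation in \eqref{flow} and dominated convergence now yield
\begin{equation*}
\widehat g_w(\lambda)
=\lim_{n\to\infty}\sum_{v\in\cA^n}L_\lambda(v)\,\nu(\Omega_{wv})
=\int_{\Omega_w}L_\lambda(\omega\setminus w)\,\nu(d\omega).
\end{equation*}
This is (ii). It implies that $\nu(\Omega_a)=\int\gamma_a*g_a$ and
\begin{equation*}
\int_{\Omega_a}(1-L_\lambda(\omega))\,\nu(d\omega)
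=\int_0^\infty(1-\e^{-\lambda t})(\gamma_a*g_a)(t)dt.
\end{equation*}
Summation over $a\in\cA$ gives (iii).
\end{proof}

\section{Equivalent Honest Semigroups}\label{sec:honest}

In this section we prove Theorem \ref{thm:main}. Take $\beta=1$ and the gauge
$\chi(t)=\e^{-t}\min\{t,1/8\}$, $t\geq0$. Adding to $\chi$ nonnegative continuous
functions supported in $[1,2]$, we obtain $h_+,h_-\in\cK_1\cap\cC$ with
\begin{equation*}
h_+=h_-=\chi\quad\text{on }[0,1],\qquad\int h_+=\tfrac34,\qquad
\int h_-=\tfrac14.
\end{equation*}
Let $\nu_\pm$ and $g_w^\pm$ be given by Proposition \ref{prop:flux}, with
$g^\pm_\emptyset=h_\pm$. Put
\begin{equation*}
h=h_++h_-,\qquad\nu=\nu_++\nu_-,\qquad\sigma=\nu_+-\nu_-.
\end{equation*}
Then $\nu$ is a probability measure which charges every $\Omega_w$, and
$\sigma=\varphi\nu$ for a Borel function $\varphi:\Omega\to[-1,1]$. For every
finite word $w$ there is a $\tau_w\in(0,1]$ such that $g_w^+=g_w^-$ on
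$[0,\tau_w]$. We take $\tau_\emptyset=1$. The functions
\begin{equation*}
f_w(\lambda):=\int_{\Omega_w}L_\lambda(\omega\setminus w)\,\sigma(d\omega)
=\widehat{g}^{\,+}_w(\lambda)-\widehat{g}^{\,-}_w(\lambda)
\end{equation*}
therefore satisfy
\begin{equation}\label{small}
|f_w(\lambda)|\leq\nu(\Omega_w)\,\e^{-\tau_w\lambda},
\qquad\text{whereas}\qquad f_\emptyset(0)=\tfrac12.
\end{equation}

\subsection{The Boundary Conditions}

For each $n\in\Z$ take a copy of the cell with the measure $\nu$. Let $I$ be the
set of all states of these cells. Put $\tau_i=\tau_w$ if $i$ lies on an edge
labelled $w$. The only nonzero entries of $Q$ are $Q(i,i)=-q_i$ and
$Q(i,i^+)=q_i$, so $Q$ has the form stated in Theorem \ref{thm:main}\,(ii).

The exit points and the entrance points are both parametrized by $\Z\times\Omega$.
We extend the kernels \eqref{kernels} block diagonally, and Lemma \ref{lem:cell}
remains valid. For $\theta\in[-1,1]^{\Z}$ define a scattering kernel from exit
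points to entrance points by
\begin{equation}\label{S:def}
(\fS_\theta\psi)(n,\omega)=\frac12\sum_{\pm}\int_\Omega\psi(n\pm1,\omega')
\bigl(1\pm\theta_n\varphi(\omega)\varphi(\omega')\bigr)\,\nu(d\omega').
\end{equation}
It is nonnegative, and $\fS_\theta\one=\one$. Since
$\|T_\lambda\|\leq\widehat h(\lambda)<1$ for $\lambda>0$, the sum over walks
\begin{equation*}
M^\theta_\lambda=\sum_{l=0}^\infty(\fS_\theta T_\lambda)^l\,\fS_\theta
=(\Id-\fS_\theta T_\lambda)^{-1}\fS_\theta
=\fS_\theta(\Id-T_\lambda\fS_\theta)^{-1}
\end{equation*}
is a nonnegative kernel of norm at most $(1-\widehat h(\lambda))^{-1}$. We set
\begin{equation*}
R^\theta_\lambda=G_\lambda+\Phi_\lambda M^\theta_\lambda\Psi_\lambda.
\end{equation*}

\begin{lemma}\label{lem:honest}
$R^\theta_\lambda$ is the Laplace transform of an honest transition function
$P^\theta$ which satisfies both Kolmogorov equations with the matrix $Q$.
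\end{lemma}

\begin{proof}
We omit the index $\theta$. We have
$M_\lambda-M_\mu=M_\lambda(T_\lambda-T_\mu)M_\mu$. By \eqref{id:2} this is
\eqref{id:M}, so Lemma \ref{lem:glue} gives the resolvent equation. By
\eqref{id:3} and $\fS\one=\one$,
\begin{equation*}
\lambda M_\lambda\Psi_\lambda\one
=(\Id-\fS T_\lambda)^{-1}(\one-\fS T_\lambda\one)=\one.
\end{equation*}
Hence $\lambda R_\lambda\one=\lambda G_\lambda\one+\Phi_\lambda\one=\one$. Finally,
$R_\lambda(i,i)\geq G_\lambda(i,i)=(\lambda+q_i)^{-1}$. Thus \eqref{HY} holds.

It follows from \eqref{kernels} that $G_\lambda$ solves the equations
\begin{equation*}
\begin{split}
(\lambda+q_i)G_\lambda(i,j)-q_iG_\lambda(i^+,j)&=\delta_{ij},\\
(\lambda+q_j)G_\lambda(i,j)-q_{j^-}G_\lambda(i,j^-)&=\delta_{ij}.
\end{split}
\end{equation*}
Moreover, $\Phi_\lambda$ solves the homogeneous form of the first equation and
$\Psi_\lambda$ that of the second. Hence $R_\lambda$ solves both equations. They
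are the Laplace transforms of $P(t)=\Id+\int_0^tQP(s)ds$ and
$P(t)=\Id+\int_0^tP(s)Q\,ds$. The entries of the integrands are finite sums of
continuous functions, so we may differentiate.
\end{proof}

\subsection{Short Times}

\begin{lemma}\label{lem:short}
For all $\theta$ we have $p^\theta_{ij}(t)=p^0_{ij}(t)$ if
$0\leq t\leq\tau_i+\tau_j$.
\end{lemma}

\begin{proof}
Let $\lambda\geq1$. We omit the index $\lambda$. For $u\in\ell^\infty(\Z)$ and a
bounded function $\psi$ on the entrance points put
\begin{equation*}
(Eu)(n,\omega)=u_n\varphi(\omega),\qquad
(D\psi)_n=\frac{\theta_n}2\int_\Omega
\bigl(\psi(n+1,\omega)-\psi(n-1,\omega)\bigr)\,\sigma(d\omega).
\end{equation*}
Then $\fS_\theta-\fS_0=ED$. Since
\begin{equation*}
\begin{split}
M^\theta-M^0&=(\Id-\fS_\theta T)^{-1}(\fS_\theta-\fS_0)(\Id-T\fS_0)^{-1}\\
&=(\Id+M^\theta T)\,ED\,(\Id+TM^0),
\end{split}
\end{equation*}
we obtain
\begin{equation}\label{factor}
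R^\theta-R^0=(\Phi E+\Phi M^\theta TE)(D\Psi+DTM^0\Psi).
\end{equation}
Each of the products $\Phi E$, $TE$, $D\Psi$, and $DT$ contains one of the
functions $f_w$. Indeed, $L_\lambda[y,x]=L_\lambda(y)L_\lambda(x)$ for an entrance
point $y$ and an exit point $x$ of the same cell. By \eqref{small} this gives
\begin{equation*}
\|TE\|\leq|f_\emptyset(\lambda)|\leq\e^{-\lambda},\qquad
\|DT\|\leq|f_\emptyset(\lambda)|\leq\e^{-\lambda}.
\end{equation*}
If $i$ lies on the edge $w$ of an outgoing tree, then
$|(\Phi Eu)(i)|\leq\|u\|\,|f_w(\lambda)|/\nu(\Omega_w)$. If $i$ lies in an incoming
tree, the same bound holds with $w=\emptyset$. If $j$ lies on the edge $w$ of an
incoming tree, then $\|D\Psi(\cdot,j)\|\leq|f_w(\lambda)|/(\lambda+q_j)$. If $j$
lies in an outgoing tree, the same bound holds with $w=\emptyset$. In all cases
\begin{equation*}
|(\Phi Eu)(i)|\leq\e^{-\tau_i\lambda}\|u\|,\qquad
\|D\Psi(\cdot,j)\|\leq\e^{-\tau_j\lambda}.
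\end{equation*}
The kernels $\Phi$, $\Psi$, $M^\theta$, and $M^0$ are bounded uniformly in
$\lambda\geq1$, and $\tau_i,\tau_j\leq1$. Hence \eqref{factor} yields
\begin{equation*}
R^\theta_\lambda(i,j)-R^0_\lambda(i,j)=O\bigl(\e^{-(\tau_i+\tau_j)\lambda}\bigr).
\end{equation*}
Lemma \ref{lem:Laplace} and the continuity of the entries complete the proof.
\end{proof}

\subsection{Long Times}

\begin{lemma}\label{lem:long}
The transition functions $P^\theta$ are irreducible and pairwise distinct, and they
have property (iii) of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Every passage through a cell visits its root. Accordingly
$T_\lambda=U_\lambda V_\lambda$, where
\begin{equation*}
(U_\lambda u)(n,\omega)=L_\lambda(\omega)u_n,\qquad
(V_\lambda\psi)_n=\int_\Omega L_\lambda(\omega)\psi(n,\omega)\,\nu(d\omega).
\end{equation*}
By \eqref{S:def} the nonzero entries of the matrix
$K_\lambda=V_\lambda\fS_\theta U_\lambda$ on $\Z$ are
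\begin{equation}\label{K:entries}
K_\lambda(n,n\pm1)
=\tfrac12\bigl(\widehat h(\lambda)^2\pm\theta_nf_\emptyset(\lambda)^2\bigr).
\end{equation}
In particular, $K_0(n,n\pm1)=\frac12\pm\frac18\theta_n$. Each entry
\eqref{K:entries} is a convex combination, with weights independent of $\lambda$,
of the two positive functions
\begin{equation}\label{two}
\widehat h_+(\lambda)^2+\widehat h_-(\lambda)^2\qquad\text{and}\qquad
2\,\widehat h_+(\lambda)\,\widehat h_-(\lambda).
\end{equation}

\textbf{1.} For every $l\geq0$ we have
$R^\theta_\lambda\geq(\Phi_\lambda\fS_\theta U_\lambda)K_\lambda^l
(V_\lambda\fS_\theta\Psi_\lambda)$ entrywise. No row of the first factor is zero,
and $K_\lambda$ is irreducible. On the entrance points of the $m$-th cell the
measure $(V_\lambda\fS_\theta)(m-1,\cdot)$ equals
\begin{equation*}
\tfrac12\bigl(\widehat h(\lambda)\nu+\theta_{m-1}f_\emptyset(\lambda)\sigma\bigr)
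\geq\min\{\widehat h_+(\lambda),\widehat h_-(\lambda)\}\,\nu.
\end{equation*}
Since $\nu$ charges every $\Omega_w$, no column of the last factor is zero. Thus
all entries of $R^\theta_\lambda$ are positive, and $P^\theta$ is irreducible.

\textbf{2.} Let $i$ lie in the incoming tree of the $n$-th cell and $j$ in the
outgoing tree of the $m$-th cell. By \eqref{kernels},
\begin{equation*}
\Phi_\lambda(i,\cdot)=\alpha_i(\lambda)V_\lambda(n,\cdot),\quad
\Psi_\lambda(\cdot,j)=U_\lambda(\cdot,m)\alpha'_j(\lambda),\quad
G_\lambda(i,j)=\alpha_i(\lambda)\delta_{nm}\alpha'_j(\lambda).
\end{equation*}
Here $\alpha_i$ and $\alpha'_j$ are positive continuous functions on $[0,\infty)$
which do not depend on $\theta$. Hence
\begin{equation}\label{R:K}
R^\theta_\lambda(i,j)
=\alpha_i(\lambda)\,\alpha'_j(\lambda)\sum_{l=0}^\infty K_\lambda^l(n,m).
\end{equation}
So $P^\theta$ determines $(\Id-K_\lambda)^{-1}$ for $\lambda>0$. It therefore
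determines $K_\lambda$, its limit $K_0$, and finally $\theta$.

\textbf{3.} The functions \eqref{two} have finite, strictly negative derivatives at
zero. Hence there are $c_1,c_2>0$ such that
\begin{equation*}
\e^{-c_2\lambda}K_0\leq K_\lambda\leq\e^{-c_1\lambda}K_0
\end{equation*}
entrywise for small $\lambda$. By \eqref{R:K}, the integral
$\int_0^\infty p^\theta_{ij}(t)dt=\lim_{\lambda\downarrow0}R^\theta_\lambda(i,j)$
is finite if and only if $\sum_lK_0^l(n,m)<\infty$, that is, if and only if the
walk $K_0$ is transient. Furthermore, for $c>0$,
\begin{equation*}
\lim_{\lambda\downarrow0}\lambda\sum_{l=0}^\infty\e^{-cl\lambda}K_0^l(n,m)
=\frac{\pi_m}c,
\end{equation*}
where $\pi_m$ is the Ces\`aro limit of $K_0^l(n,m)$. Thus
$\lim_{t\to\infty}p^\theta_{ij}(t)
=\lim_{\lambda\downarrow0}\lambda R^\theta_\lambda(i,j)$ is positive if and only if
$\pi_m>0$, that is, if and only if the walk is positive recurrent.
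\end{proof}

Lemmas \ref{lem:honest}, \ref{lem:short}, and \ref{lem:long} together prove Theorem
\ref{thm:main}.

\section{Extension of Corners}\label{sec:corners}

In this section we prove Theorem \ref{thm:corners}. The excursions from $x\in F$ to
$y\in F$ will run through a half cell. We first check that the germ of a corner
determines the germs of the densities in \eqref{B:def}.

\begin{lemma}\label{lem:local}
If two corners $p$ and $p^*$ agree on $[0,\tau]$, then $h_{xy}=h^*_{xy}$ almost
everywhere on $(0,\tau)$ for all $x,y\in F$.
\end{lemma}

\begin{proof}
We have $\widehat p^{\,*}-\widehat p=O(\lambda^{-1}\e^{-\tau\lambda})$, while $B$
and $B^*$ are $O(\lambda)$ as $\lambda\to\infty$. Therefore
\begin{equation*}
\lambda^{-1}(B-B^*)=\lambda^{-1}B(\widehat p^{\,*}-\widehat p)B^*
=O(\e^{-\tau\lambda}).
\end{equation*}
The diagonal entries of $\lambda^{-1}B-\Id$ are the Laplace transforms of
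$d_x+\int_t^\infty h_{xx}$, and the other entries are those of
$-c_{xy}-\int_0^th_{xy}$. By Lemma \ref{lem:Laplace} these functions agree on
$(0,\tau)$ with their counterparts for $p^*$. Differentiation gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
\textbf{1.} Fix $p^*\in\cP$ and let $\Gamma$ be the set of pairs
$(x,y)\in F\times F$ with $h^*_{xy}\neq0$. The function
\begin{equation*}
u(t)=\inf\bigl(\{1\}\cup
\{\e^{\beta s}h^*_{xy}(s)\,|\,s\geq t,\ (x,y)\in\Gamma\}\bigr),\qquad t>0,
\end{equation*}
is positive, bounded, and nondecreasing. Hence
$\chi(t)=\e^{-\beta t}\int_0^t\e^{-s}u(t-s)ds$ is a gauge, and $\chi\leq h^*_{xy}$
for all $(x,y)\in\Gamma$.

Let $p\in\cP$ agree with $p^*$ on $[0,\tau]$. Each $h_{xy}$ is either zero or
strictly positive. By Lemma \ref{lem:local}, $h_{xy}\neq0$ precisely for
$(x,y)\in\Gamma$, and then $h_{xy}\geq\chi$ almost everywhere on $(0,\tau)$. We
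replace $h_{xy}$ by $\max\{h_{xy},\chi\}$ on $(0,\tau)$. This changes it only on a
null set and keeps it in $\cK_\beta$. Proposition \ref{prop:flux} now provides a
measure $\nu_{xy}$ and functions $g^{xy}_w$ for every $(x,y)\in\Gamma$.

\textbf{2.} For each $(x,y)\in\Gamma$ take a half cell with the set of states
$I_{xy}$ and the kernels $G^{xy}_\lambda$, $\Phi^{xy}_\lambda$, $\Psi^{xy}_\lambda$.
Since there is only one exit point, $\Phi^{xy}_\lambda$ is a function on $I_{xy}$,
and the kernel $T_\lambda$ of the half cell is the function $L_\lambda(\omega)$.
Let $I$ be the disjoint union of $F$ and all $I_{xy}$. Define matrices $G_\lambda$
on $I\times I$, $\Phi_\lambda$ on $I\times F$, and $\Psi_\lambda$ on $F\times I$ as
follows. For $i,j\in I_{xy}$ put
\begin{equation*}
G_\lambda(i,j)=G^{xy}_\lambda(i,j),\quad
\Phi_\lambda(i,y)=\Phi^{xy}_\lambda(i),\quad
\Psi_\lambda(x,j)=\int_\Omega\Psi^{xy}_\lambda(\omega,j)\,\nu_{xy}(d\omega).
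\end{equation*}
For $x\in F$ put $\Phi_\lambda(x,x)=\Psi_\lambda(x,x)=1$. All other entries are zero.
Only $\Psi_\lambda$ depends on $p$.

By Lemma \ref{lem:cell} these matrices satisfy \eqref{id:1} and
$\lambda G_\lambda\one+\Phi_\lambda\one=\one$. By \eqref{id:2} and Proposition
\ref{prop:flux}\,(iii),
\begin{equation*}
(\mu-\lambda)(\Psi_\lambda\Phi_\mu)(x,y)=(\mu-\lambda)\delta_{xy}
+\int_0^\infty(\e^{-\lambda t}-\e^{-\mu t})h_{xy}(t)dt
\end{equation*}
for $\lambda>0$, $\mu\geq0$. In view of \eqref{B:def} this means that
\begin{equation}\label{B:diff}
(\mu-\lambda)\Psi_\lambda\Phi_\mu=B(\mu)-B(\lambda).
\end{equation}
For $\mu=0$ we obtain $\lambda\Psi_\lambda\one=B(\lambda)\one-\kappa$, where
$\kappa=B(0)\one\geq0$. In particular, $\Psi_\lambda$ is bounded.

By \eqref{B:diff} the nonnegative matrix
$M_\lambda=\widehat p(\lambda)=B(\lambda)^{-1}$ satisfies \eqref{id:M}. Hence
\begin{equation*}
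R_\lambda=G_\lambda+\Phi_\lambda\,\widehat p(\lambda)\,\Psi_\lambda
\end{equation*}
satisfies the resolvent equation, and
\begin{equation}\label{defect}
\lambda R_\lambda\one=\one-\Phi_\lambda\,\widehat p(\lambda)\,\kappa\leq\one.
\end{equation}
The restriction of $R_\lambda$ to $F\times F$ is $\widehat p(\lambda)$, and
$R_\lambda(i,i)\geq(\lambda+q_i)^{-1}$ for $i\notin F$. Thus \eqref{HY} holds, and
$R_\lambda$ defines an extension $P$ of $p$. By \eqref{defect} it is honest if and
only if $\kappa=0$. Equation \eqref{defect} also gives
$\widehat p_{xx}(\lambda)\kappa_x\leq1$ for all $\lambda>0$, so $\kappa_x=0$ for
every recurrent $x\in F$.

\textbf{3.} It remains to compare $P$ with the extension $P^*$ of $p^*$. We have
\begin{equation}\label{last}
R_\lambda-R^*_\lambda
=\Phi_\lambda\bigl(\widehat p(\lambda)-\widehat p^{\,*}(\lambda)\bigr)\Psi_\lambda
+\Phi_\lambda\,\widehat p^{\,*}(\lambda)\,(\Psi_\lambda-\Psi^*_\lambda).
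\end{equation}
The columns of $\Psi_\lambda$ and $\Psi^*_\lambda$ indexed by $F$ coincide. Let $j$
lie on the edge $w$ of the half cell $I_{xy}$. By Proposition
\ref{prop:flux}\,(ii), $\Psi_\lambda(x,j)$ is $\widehat g^{\,xy}_w(\lambda)$ times a
factor which is at most $1/q_j$ and does not depend on $p$. By part (i) of the same
proposition, $g^{xy}_w$ equals $\varepsilon_w\chi$ near zero both for $p$ and for
$p^*$. Hence for every $j\in I$ there is a $\tau'>0$ such that the entries in the
$j$-th column of \eqref{last} are $O(\e^{-\tau'\lambda})$. By Lemma
\ref{lem:Laplace}, $P$ and $P^*$ are $0+$-equivalent. Since $0+$-equivalence is
transitive, the proof is complete.
\end{proof}

We close with an example which shows that the germs do not even determine whether
probability is conserved.

\begin{example}
Let $F$ consist of one point. By Theorem \ref{thm:Kingman} there are corners $p$
and $p^*$ with the data
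\begin{equation*}
d=0,\quad h(t)=\e^{-t},\qquad\text{and}\qquad d^*=\frac1{2\e},\quad
h^*(t)=\begin{cases}\e^{-t},&t<1,\\ \frac12\e^{-t},&t\geq1.\end{cases}
\end{equation*}
Here $B^*(\lambda)-B(\lambda)=\frac12\int_1^\infty\e^{-(\lambda+1)t}dt
=O(\e^{-\lambda})$. By Lemma \ref{lem:Laplace}, $p=p^*$ on $[0,1]$. Theorem
\ref{thm:corners} yields two $0+$-equivalent transition functions, of which the
first is honest and the second is not.
\end{example}

\begin{thebibliography}{99}

\bibitem{Anderson} W.~J.~Anderson, \textit{Continuous-Time Markov Chains. An
Applications-Oriented Approach}, Springer, New York, 1991.

\bibitem{Chung} K.~L.~Chung, \textit{Markov Chains with Stationary Transition
Probabilities}, 2nd ed., Springer, Berlin, 1967.

\bibitem{Feller} W.~Feller, \textit{On boundaries and lateral conditions for the
Kolmogorov differential equations}, Ann. of Math. (2) \textbf{65} (1957),
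527 -- 570.

\bibitem{Glueck} J.~Gl\"uck, \textit{On the decoupled Markov group conjecture},
\texttt{arXiv:2004.05995} (2020).

\bibitem{Kendall:56} D.~G.~Kendall, \textit{Some further pathological examples in
the theory of denumerable Markov processes}, Quart. J. Math. Oxford (2) \textbf{7}
(1956), 39 -- 56.

\bibitem{Kendall:59} D.~G.~Kendall, \textit{Unitary dilations of one-parameter
semigroups of Markov transition operators, and the corresponding integral
representations for Markov processes with a countable infinity of states}, Proc.
London Math. Soc. (3) \textbf{9} (1959), 417 -- 431.

\bibitem{Kingman:V} J.~F.~C.~Kingman, \textit{Markov transition probabilities. V},
Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{17} (1971), 89 -- 103.

\bibitem{Kingman:book} J.~F.~C.~Kingman, \textit{Regenerative Phenomena}, Wiley,
London, 1972.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff, and R.~Schrader, \textit{Contraction
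semigroups on metric graphs}, in \textit{Analysis on Graphs and Its Applications},
Proc. Sympos. Pure Math. Vol.~77, Amer. Math. Soc., Providence, RI, 2008.
pp.~423 -- 458.

\bibitem{Reuter:57} G.~E.~H.~Reuter, \textit{Denumerable Markov processes and the
associated contraction semigroups on $l$}, Acta Math. \textbf{97} (1957), 1 -- 46.

\bibitem{Reuter:87} G.~E.~H.~Reuter, \textit{On Kendall's conjecture concerning
$0+$-equivalence of Markov transition functions}, J. London Math. Soc. (2)
\textbf{35} (1987), 377 -- 384.

\bibitem{Williams} D.~Williams, \textit{The Q-matrix problem}, S\'eminaire de
Probabilit\'es \textbf{10} (1976), 216 -- 234.

\bibitem{Group} \textit{A proof of Kendall's Markov group conjecture}, preprint
\texttt{arXiv:2612.11188} (2026).

\end{thebibliography}
\end{document}
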